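\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\gk}{\mathfrak k}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gv}{\mathfrak v}
\newcommand{\gt}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\LC}{{\rm LC}}

\begin{document}

\title[Parallel skew torsion and holomorphic sectional curvature]{Manifolds with parallel skew torsion and constant holomorphic sectional curvature}
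\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the almost Hermitian manifolds with parallel skew-symmetric torsion whose holomorphic sectional curvature is pointwise constant, for the Levi-Civita connection and for every Gauduchon connection. The classification is local and holds in all dimensions. It proves the Levi-Civita version of the constant holomorphic sectional curvature conjecture for all metrics with parallel Bismut torsion (BTP). It also shows that the BTP metrics with vanishing Bismut holomorphic sectional curvature are locally products of round odd-dimensional spheres and a Lie group. Without integrability an additional family appears: for every compact simple Lie group $K$, the manifold $K\times K$ has an almost Hermitian structure whose Riemannian holomorphic sectional curvature is identically zero.
\end{abstract}

\maketitle
\tableofcontents

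\section{Introduction}

A K\"ahler manifold of constant holomorphic sectional curvature is locally one of the three complex space forms. For a general almost Hermitian manifold $(M^n,g,J)$ the holomorphic sectional curvature controls only a part of the curvature tensor, and it also depends on the choice of a connection. Gray \cite{Gr} proved that, for the Levi-Civita connection, the nearly K\"ahler class contributes just one further model, the round sphere $S^6$. The classification problem for other classes was taken up by Gray and Vanhecke \cite{GV}, who showed that even Schur's lemma fails in general.

When $J$ is integrable and $M$ is compact, a well-known conjecture (see the survey \cite{Z}) predicts that a metric whose Chern or Levi-Civita holomorphic sectional curvature is a constant $c$ is K\"ahler if $c\neq0$, and is flat for that connection if $c=0$. It holds for surfaces (\cite{BG}, \cite{SS}, \cite{ADM}). The Chern version has recently been proved for threefolds (\cite{QT}, \cite{CZ3}), while Qin and Tian \cite{QT} disproved it for $c=0$ and $n\geq7$. The Levi-Civita version is open for $n\geq3$; see \cite{CZlck} for the locally conformally K\"ahler case. For the Bismut connection, Hopf manifolds have $c=0$ and need not be flat (\cite{CZs}), and Zheng \cite[Question 15]{Z} asks for a description of all such non-flat examples.

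These problems have been studied intensively for the Hermitian manifolds whose Bismut connection has parallel torsion, called BTP manifolds (\cite{ZZ}). Chen and Zheng (\cite{CZb}, \cite{CZc}) dealt with non-balanced BTP metrics. For the Chern connection the balanced case was then settled by H.~Wang \cite{W} when $c\neq0$ and by Q.~Wang and Zheng \cite{WZ} when $c=0$. For the Bismut connection the case $c\neq0$ follows from \cite{CZp}. To our knowledge, the Levi-Civita conjecture for balanced BTP metrics and Zheng's question for BTP metrics have remained open in general dimension.

We solve both problems, working in a class which contains the BTP manifolds as well as the nearly K\"ahler ones. All manifolds are connected and of complex dimension $n\geq2$. Neither compactness nor completeness is assumed.

\begin{definition}
An almost Hermitian manifold $(M,g,J)$ has \emph{parallel skew torsion} (PST in short) if it carries a connection $\nabla$ with $\nabla g=\nabla J=0$ whose torsion $T$ is a $\nabla$-parallel $3$-form.
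\end{definition}

Such a connection is unique (\cite{FI}). For integrable $J$ it is the Bismut connection, so the BTP manifolds are exactly the integrable PST manifolds. Our first result is the following.

\begin{theorem}\label{ThmLC}
A {\rm BTP} manifold whose Levi-Civita connection has pointwise constant holomorphic sectional curvature is K\"ahler, hence locally a complex space form.
\end{theorem}

For the Bismut connection there are more models. Consider a Riemannian product
\begin{equation}\label{prod}
S^{2m_1+1}\times\cdots\times S^{2m_r+1}\times L,\qquad r\geq0,\quad m_j\geq 1,
\end{equation}
of even dimension, where the spheres are round of arbitrary radii and $L$ is a simply-connected Lie group with a bi-invariant metric. The Reeb fields of the spheres and the Lie algebra $\gl$ of $L$ span a Lie algebra $\gv=\R^r\oplus\gl$. Let $J$ be the standard complex structure on the contact distribution of each sphere, and any constant orthogonal complex structure on $\gv$. We call the result a \emph{spherical product}. It is integrable exactly when $J|_\gv$ is integrable, that is, a Samelson structure.

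\begin{theorem}\label{ThmB}
A non-K\"ahler {\rm BTP} manifold has pointwise constant Bismut holomorphic sectional curvature if and only if it is locally an integrable spherical product. In this case the constant is zero.
\end{theorem}

Both theorems come from a single classification. On a PST manifold, let $R$ be the curvature of $\nabla$ and put, for a fixed $\lambda\in\R$,
\[
H_\lambda(x)=R(x,Jx,Jx,x)+\lambda\,|T(x,Jx)|^2 .
\]
On unit vectors, $H_0$, $H_{1/4}$ and $H_{1/2}$ are the holomorphic sectional curvatures of $\nabla$, of the Levi-Civita connection and of the Chern connection. Every other Gauduchon connection corresponds to some $\lambda$ as well. In \S3 we attach a homogeneous PST manifold $M(\gk,\mu,\nu)$ to each compact simple Lie algebra $\gk$ and each pair $(\mu,\nu)\in\C^2$.

\begin{theorem}\label{Main}
Let $(M,g,J)$ be a {\rm PST} manifold with $H_\lambda(x)=c\,|x|^4$ for some function $c$ on $M$. Then $c$ is constant, and $(M,g,J)$ is locally isomorphic to one of the following:
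\begin{enumerate}
\item[i)] a complex space form;
\item[ii)] a round sphere $S^6$ with its nearly K\"ahler structure, and $c>0$;
\item[iii)] a product of $\C^k$, $k\geq0$, and of manifolds $M(\gk_j,\mu_j,\nu_j)$ with $\mu_j\neq0$ and $|\nu_j|^2=(1-2\lambda)|\mu_j|^2$, and $c=0$, $\lambda\neq0$;
\item[iv)] a spherical product, and $c=\lambda=0$.
\end{enumerate}
Conversely, all these manifolds satisfy the hypothesis. If $M$ is complete and simply-connected, the isomorphism is global.
\end{theorem}

Case (iii) shows that integrability is essential in the flat part of the Levi-Civita conjecture, even for simply-connected homogeneous spaces.

\begin{proposition}\label{KK}
Let $K$ be a compact simply-connected simple Lie group. Then $K\times K$ admits a homogeneous non-flat almost Hermitian structure whose Levi-Civita holomorphic sectional curvature vanishes identically.
\end{proposition}

The method comes from the work of Podest\`a and Zheng \cite{PZ}. On a Chern flat BTP manifold they evaluate a quadratic identity for the torsion on a pair of vectors. This yields an equality of norms, which forces the orthogonal complement of an ideal to be an ideal. On flag manifolds they test the BTP condition on pairs of root vectors. In our setting no Lie group is given, but the curvature turns out to be parallel, so the weights of the holonomy algebra can replace the roots. Two identities for pairs of weight vectors then give the analogous splitting (Lemma \ref{split}) and determine the factors. The canonical BTP metric on a complex simple Lie group found in \cite{PZ} is the member $\nu=0$ of our family. We stress that the general conjectures, without an assumption on the torsion, are not settled here.

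In \S2 we derive the two identities, and in \S3 we construct the models and prove Proposition \ref{KK}. The three cases of Theorem \ref{Main} are treated in \S4, \S5 and \S6. In \S7 we deduce Theorems \ref{ThmLC} and \ref{ThmB} and pose a question.

\section{Preliminaries}

Let $(M,g,J)$ be PST. We write $g=\la\,,\ra$, $T_x=T(x,\cdot)$, $T(x,y,z)=\la T(x,y),z\ra$ and $R(x,y,z,w)=\la R(x,y)z,w\ra$, where $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$. Since $T$ is a parallel $3$-form, we have (see e.g.\ \cite{CMS})
\begin{equation}\label{bianchi}
\sum_{{\rm cyc}(x,y,z)}R(x,y,z,w)=\sum_{{\rm cyc}(x,y,z)}\la T(x,y),T(z,w)\ra,\qquad R(x,y,z,w)=R(z,w,x,y).
\end{equation}
All tensors are extended complex multilinearly, and $|u|^2=\la u,\bar u\ra$. The letters $X,Y,Z,W$ denote vectors of type $(1,0)$. As $\nabla J=0$, the pair symmetry gives $R(X,Y)=0$. The structure $J$ is integrable if and only if $T(X,Y,Z)\equiv0$.

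For $a,b\in\R$ consider the metric connection
\[
D^{a,b}=\nabla+S,\qquad S_x=a\,T_x-b\,JT_xJ .
\]
The Levi-Civita connection is $D^{-1/2,0}$. The Gauduchon connections \cite{Ga} form the line $a=b$, and the Chern connection is $D^{-1/2,-1/2}$. Since $S$ is parallel, the curvature of $D^{a,b}$ is $R(x,y)+[S_x,S_y]+S_{T(x,y)}$. With $\tau=T(x,Jx)$ we find
\[
S_xx=S_{Jx}Jx=-bJ\tau,\qquad S_xJx=-S_{Jx}x=a\tau,\qquad \la S_\tau Jx,x\ra=-(a+b)|\tau|^2 .
\]
Hence the holomorphic sectional curvature of $D^{a,b}$ is $H_\lambda$ with
\begin{equation}\label{lambda}
\lambda=\tfrac12-(a+\tfrac12)^2-(b+\tfrac12)^2 .
\end{equation}

For the rest of this section we assume $H_\lambda(x)=c|x|^4$. If $X=(x-iJx)/\sqrt2$, then $\tau_X:=-iT(X,\bar X)=T(x,Jx)$ is real, and the assumption reads
\begin{equation}\label{H}
R(X,\bar X,X,\bar X)+\lambda|\tau_X|^2=c|X|^4 .
\end{equation}
The first step, expressing $R$ through $T$, is the usual starting point in the BTP case (cf.\ \cite{CZb}, \cite{WZ}).

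\begin{lemma}\label{par}
The function $c$ is constant and $\nabla R=0$. The structure $(g,J)$ is determined locally by $\lambda$, $c$ and the value of $T$ at one point, and globally so if $M$ is complete and simply-connected. If $c=0$ and $T$ splits along an orthogonal $J$-invariant decomposition of a tangent space, then $R$ splits too.
\end{lemma}

\begin{proof}
Put $[uv|wz]=\la T(u,v),T(w,z)\ra$. By the pair symmetry, $R(X,\bar Y,Z,\bar W)+R(Z,\bar Y,X,\bar W)$ is symmetric in $X,Z$ and in $Y,W$. So the polarization of \eqref{H} and the identity \eqref{bianchi} give
\begin{align*}
R(X,\bar Y,Z,\bar W)+R(Z,\bar Y,X,\bar W)&=c\big(\la X,\bar Y\ra\la Z,\bar W\ra+\la Z,\bar Y\ra\la X,\bar W\ra\big)\\
&\quad+\lambda\big([X\bar Y|Z\bar W]+[Z\bar Y|X\bar W]\big),\\
R(X,\bar Y,Z,\bar W)-R(Z,\bar Y,X,\bar W)&=[X\bar Y|Z\bar W]-[Z\bar Y|X\bar W]-[XZ|\bar Y\bar W].
\end{align*}
This proves the last claim. It also shows that $R=cR_0+R_1$, where $R_0$ is the K\"ahler curvature tensor of constant holomorphic sectional curvature $1$ and $R_1$ is parallel.

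If $T=0$, then $c$ is constant by Schur's lemma for K\"ahler manifolds. Let $T\neq0$. The operators $R_0(x,y)$ span $\mathfrak u(n)$, which contains $J$, and $J$ annihilates no non-zero $3$-form. Thus the parallel tensor $R_0\cdot T$ is non-zero. Since $0=R\cdot T=c\,R_0\cdot T+R_1\cdot T$, the function $c$ is again constant.

Therefore $\nabla R=0$. For connections with parallel torsion and curvature, a linear isomorphism of tangent spaces which preserves $T$ and $R$ extends to a local affine isomorphism, and to a global one in the complete simply-connected case (\cite[Ch.\ VI, Theorems 7.4 and 7.8]{KN}). If the linear map is unitary, its extension preserves the parallel tensors $g$ and $J$.
\end{proof}

We now fix a point $o$ and put $\gm=T_oM$ and $V=\gm^{1,0}$. The operators $R(x,y)$ span the holonomy algebra $\gh\subseteq\mathfrak u(V)$, which annihilates $T$ and $R$. By the pair symmetry we can write
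\begin{equation}\label{r}
R(x,y,z,w)=\sum_{p,q} r_{pq}\la A_px,y\ra\la A_qz,w\ra ,
\end{equation}
where $\{A_p\}$ is a basis of $\gh$ and $r\in S^2\gh$ is invariant and non-degenerate. On each simple ideal of $\gh$, the tensor $r$ is then a non-zero multiple of the Casimir element.

Choose a maximal abelian subalgebra $\gt\subseteq\gh$ and let $V=\bigoplus V_\alpha$ be the weight decomposition, so that $AX=i\alpha(A)X$ for $A\in\gt$ and $X\in V_\alpha$. By a \emph{root} we always mean a root of $\gh$. The component of $-r$ in $S^2\gt$ is a symmetric bilinear form $Q$ on $\gt^*$, and we write $Q(\alpha)=Q(\alpha,\alpha)$. It may be indefinite. However, \emph{$Q$ is definite on the span of the roots of each simple ideal}, and these spans are mutually $Q$-orthogonal.

Put $B(X,Y)=R(X,\bar X,Y,\bar Y)$ and $B'(X,Y)=R(X,\bar Y,Y,\bar X)$. We shall use the following facts repeatedly.
\begin{enumerate}
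\item[(a)] $B(X,Y)=Q(\alpha,\beta)$ for unit vectors $X\in V_\alpha$, $Y\in V_\beta$. Also $B(X,Z)=0$ for all $X\in V$, $Z\in V_0$.
\item[(b)] $B'(X,Y)=0$ if $X,Y$ lie in orthogonal $\gh$-submodules, or if they are orthogonal weight vectors whose weights do not differ by a root.
\item[(c)] For $X\in V_\alpha$ and $Y\in V_\beta$, the vectors $T(X,Y)$, $T(X,\bar Y)$ and $\tau_X$ of $\gm^\C=V\oplus\bar V$ have weights $\alpha+\beta$, $\alpha-\beta$ and $0$.
\item[(d)] A non-trivial irreducible $\gh$-module has the weight $0$ if and only if one of its weights is a root.
\end{enumerate}
Here (a) and (b) follow from \eqref{r}, (c) from the invariance of $T$, and (d) from the representation theory of $\mathfrak{sl}_2$.

For orthonormal $X,Y\in V$, the two formulas in the proof of Lemma \ref{par} become our basic identities:
\begin{align}
B'(X,Y)+B(X,Y)&=c-\lambda\big(|T(X,\bar Y)|^2+\la\tau_X,\tau_Y\ra\big),\label{I}\\
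B'(X,Y)-B(X,Y)&=|T(X,Y)|^2-|T(X,\bar Y)|^2+\la\tau_X,\tau_Y\ra.\label{II}
\end{align}

\begin{lemma}\label{zero}
If $V_0\neq0$, then $c=0$ and $\lambda\tau_Z=0$ for every $Z\in V_0$.
\end{lemma}

\begin{proof}
By (a) and \eqref{H} we have $\lambda|\tau_Z|^2=c$ for every unit vector $Z\in V_0$. The $(1,0)$-part of $\tau_Z$ lies in $V_0$ and depends only on the line $\C Z$. It is orthogonal to $Z$, because $T$ is a $3$-form. Thus it defines a section of the tautological quotient bundle over $\mathbb P(V_0)$. This bundle has top Chern number $1$, so $\tau_Z=0$ for some unit vector $Z$, and $c=0$.
\end{proof}

\section{Two families of homogeneous models}

Let $\gk$ be a compact simple Lie algebra with an invariant inner product. We regard $\C$ as a Euclidean plane and consider the real tensor product $\gm=\gk\otimes\C$, with the product inner product and with $J(x\otimes a)=x\otimes ia$. For $\mu,\nu\in\C$ we define a real bilinear product on $\C$ by
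\[
a\circ b=\mu\,ab+\bar\mu\,(a\bar b+\bar ab)+\nu\,\bar a\bar b .
\]
The form $\la a\circ b,d\ra$ is totally symmetric, and every symmetric trilinear form on the plane arises in this way. We have
\begin{equation}\label{table}
1\circ1=2\bar\mu+\mu+\nu,\qquad i\circ i=2\bar\mu-\mu-\nu,\qquad 1\circ i=i(\mu-\nu).
\end{equation}
Let $\mathcal A=\R\mathbf e\oplus\C$ be the commutative algebra with unit $\mathbf e$ and
\[
a*b=\kappa\la a,b\ra\,\mathbf e-a\circ b,\qquad \kappa:=|1\circ i|^2-\la1\circ1,i\circ i\ra=2|\nu|^2-2|\mu|^2 .
\]
This algebra is associative. Indeed $(a*b)*d-(d*b)*a$ has no $\mathbf e$-component, and its inner product with $d'\in\C$ is skew in $a,d$ and in $b,d'$. So it suffices to take $a=b=1$ and $d=d'=i$, where the vanishing is the definition of $\kappa$.

Thus $\mathfrak g=\gk\otimes\mathcal A=\gk\oplus\gm$ is a Lie algebra. Let $G$ be its simply-connected group and $K$ the compact connected subgroup with Lie algebra $\gk=\gk\otimes\mathbf e$. We define
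\[
M(\gk,\mu,\nu)=G/K,
\]
with the invariant almost Hermitian structure given by $\gm$. Put $[x\otimes a,y\otimes b]_0=\la a,b\ra[x,y]$. The canonical connection of $G/K$ makes every invariant tensor parallel, and its torsion and curvature are (\cite[Ch.\ X]{KN})
\begin{equation}\label{model}
T(x\otimes a,y\otimes b)=[x,y]\otimes(a\circ b),\qquad R(u,v)=-\kappa\,\ad[u,v]_0 .
\end{equation}
Since $T$ is a $3$-form, the manifold is PST. It is integrable exactly when $\nu=0$. For $(\mu,\nu)=(1,0)$, formula \eqref{model} is the Bismut torsion computed in \cite[\S3]{PZ} for the canonical Chern flat metric on the complex group with Lie algebra $\gk^\C$. A rotation of $\C$ and a rescaling reduce any $(\mu,0)$ with $\mu\neq0$ to this case.

For a general vector $u=x\otimes1+y\otimes i$ we get $[u,Ju]_0=-2[x,y]$ and $T(u,Ju)=-4[x,y]\otimes\bar\mu$. Therefore
\begin{equation}\label{Hmodel}
H_\lambda(u)=(4\kappa+16\lambda|\mu|^2)\,|[x,y]|^2=8\big(|\nu|^2-(1-2\lambda)|\mu|^2\big)\,|[x,y]|^2 .
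\end{equation}
As $H_\lambda$ is additive on products, the manifolds in Theorem \ref{Main}(iii) have $H_\lambda=0$.

\begin{proof}[{\bf Proof of Proposition \ref{KK}}]
Take $\mu=1$ and $\nu=-1/\sqrt2$, so that $H_{1/4}=0$ by \eqref{Hmodel}. By \eqref{table}, a unital homomorphism $\mathcal A\to\R$ with $1\mapsto s$ and $i\mapsto t$ is a solution of
\[
s^2=\kappa-(3+\nu)s,\qquad st=-(1-\nu)t,\qquad t^2=\kappa-(1-\nu)s .
\]
One solution is $(s,t)=(-2-2\nu,0)$. Two more are given by $s=\nu-1$ and $t^2=-(1-\nu)(1+3\nu)>0$. Hence $\mathcal A\cong\R^3$, and $M(\gk,\mu,\nu)$ is the quotient of $K^3$ by the diagonal subgroup, which is diffeomorphic to $K\times K$. It is compact and simply-connected, so it is not flat.
\end{proof}

We turn to the spherical products \eqref{prod}. Let $\omega_j$ be the fundamental form of the contact distribution of the $j$-th sphere, and let $\rho_j$ be its radius. The Sasakian connection of this sphere preserves the Reeb field and $\omega_j$. Its torsion is $\xi_j^\flat\wedge\omega_j$, where $\xi_j$ is a multiple of the Reeb field of length $2/\rho_j$ (see \cite{FI}). On $L$ we use the flat connection for which the left-invariant fields are parallel. The product connection preserves $g$ and $J$ and has the parallel torsion
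\begin{equation}\label{Tprod}
T=T_\gl+\sum_j\xi_j^\flat\wedge\omega_j,\qquad T_\gl(x,y,z)=-\la[x,y],z\ra .
\end{equation}
Only $T_\gl$ can have a $(3,0)$-part, which gives the integrability criterion stated in the Introduction. The fields in $\gv$ are parallel, so $H_0(x)=\sum_jH_0(x_j)$, where $x_j$ is the component of $x$ in the $j$-th contact distribution. Moreover
\[
H_0(x_j)=H_{1/4}(x_j)-\tfrac14|T(x_j,Jx_j)|^2=\big(\rho_j^{-2}-\tfrac14|\xi_j|^2\big)|x_j|^4=0 .
\]
So spherical products are PST with $H_0=0$.

Finally, the nearly K\"ahler sphere $S^6$ is PST with $T$ of type $(3,0)+(0,3)$ (see \cite{FI}). Then $T(x,Jx)=0$, and $H_\lambda=H_{1/4}$ is constant for every $\lambda$. This proves the converse statement in Theorem \ref{Main}.

\section{The case of a non-zero constant}

\begin{proposition}\label{nonzero}
If $c\neq0$ and $T\neq0$, then $M$ is locally the nearly K\"ahler sphere $S^6$.
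\end{proposition}

\begin{proof}
By Lemma \ref{zero} we have $V_0=0$. Hence $\tau_X=0$ for every weight vector $X$, and \eqref{H} gives $Q(\alpha)=c$ for every weight $\alpha$ of $\gm^\C$. By (d), no weight is a root.

No two weights of $V$ are opposite. Indeed, for unit vectors $X\in V_\alpha$ and $Y\in V_{-\alpha}$ we would have $T(X,Y)=T(X,\bar Y)=0$, as neither $0$ nor $2\alpha$ is a weight. Then $B'=B=-c$ by \eqref{II}, which contradicts \eqref{I}.

Since $T\neq0$, there are orthonormal vectors $X\in V_\alpha$ and $Y\in V_\beta$ with $T(X,Y)\neq0$. For any such pair $Q(\alpha+\beta)=c$, so
\begin{equation}\label{half}
Q(\alpha,\beta)=-c/2,\qquad Q(\alpha-\beta)=Q(2\alpha+\beta)=3c .
\end{equation}
It follows that $T(X,\bar Y)=0$. Now \eqref{I} gives $B'(X,Y)=3c/2$, and \eqref{II} gives $|T(X,Y)|^2=2c$. In particular $c>0$.

By the second paragraph, $T(X,Y)$ lies in $V$ or in $\bar V$. Suppose that $T(X,Y)=\sqrt{2c}\,Z$ with $Z\in V_{\alpha+\beta}$. Then $B(X,Z)=c/2$. Also $B'(X,Z)=0$ because $\beta$ is not a root, and $T(X,Z)=0$ by \eqref{half}. So \eqref{II} gives $|T(X,\bar Z)|^2=c/2$. This is impossible, since $|T(X,\bar Z)|^2\geq|T(X,\bar Z,Y)|^2=2c$.

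Therefore $T(V,V)\subseteq\bar V$, that is, $T$ has type $(3,0)+(0,3)$. Write $T(X,Y)=\sqrt{2c}\,\bar Z$. Then $X,Y,Z$ are orthonormal weight vectors whose weights add up to zero. If $n>3$, there is a unit weight vector $W$ orthogonal to all three. We have $B(W,X)=-c/2$ if $T(W,X)\neq0$, by \eqref{half}, and $B(W,X)=c/2$ otherwise, by \eqref{I} and \eqref{II}. The same holds for $Y$ and $Z$. On the other hand $B(W,X)+B(W,Y)+B(W,Z)=0$ by (a), a contradiction.

Thus $n=3$, and $T$ is determined by $T(X,Y,Z)=\sqrt{2c}$ in a unitary basis. This conclusion applies in particular to the sphere $S^6$ of curvature $c$, and Lemma \ref{par} finishes the proof.
\end{proof}

\section{The case of a vanishing constant with $\lambda\neq0$}

In this section $c=0$ and $\lambda\neq0$. Let $Z\in V_0$, so that $\tau_Z=0$ by Lemma \ref{zero}, and let $X\in V$ be orthogonal to $Z$. As $B(X,Z)=0$, applying first \eqref{I} and then \eqref{II} we obtain
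\begin{equation}\label{key}
B'(X,Z)=0\quad\Longrightarrow\quad T(X,\bar Z)=T(X,Z)=0 .
\end{equation}
This takes the place of the equality of norms used in \cite[\S3]{PZ}.

\begin{lemma}\label{split}
There is an orthogonal decomposition $V=V'\oplus U_1\oplus\cdots\oplus U_r$ into $\gh$-submodules along which $T$ and $R$ split. Each $U_j$ is irreducible and has the weight $0$, and $T$ vanishes on $V'\oplus\bar V'$.
\end{lemma}

\begin{proof}
Decompose $V$ orthogonally into irreducible modules. Let the $U_j$ be those having the weight $0$, and let $V'$ be the sum of the others. The set
\[
\{Z\in U_j\ :\ T(X,Z)=T(X,\bar Z)=0\ \text{ for all }X\in U_j^\perp\}
\]
is a submodule. It contains $U_j\cap V_0\neq0$ by (b) and \eqref{key}, so it equals $U_j$. Hence $T$ splits, and so does $R$ by Lemma \ref{par}.

For a weight vector $X\in V'$, the vector $\tau_X$ lies in $V'\oplus\bar V'$ and has weight $0$, so it vanishes. Thus $Q$ vanishes on all weights of $V'\oplus\bar V'$. Suppose $T(X,Y)\neq0$ for orthonormal vectors $X,Y\in V'$ of weights $\alpha,\beta$. Then $Q(\alpha+\beta)=0$, whence $B(X,Y)=0$ and $Q(\alpha-\beta)=0$. So $\alpha-\beta$ is not a root and $B'(X,Y)=0$. Now \eqref{I} gives $T(X,\bar Y)=0$ and \eqref{II} gives $T(X,Y)=0$, a contradiction.
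\end{proof}

\begin{proposition}\label{flat}
If $c=0$ and $\lambda\neq0$, then $M$ is locally a product as in Theorem \ref{Main}(iii).
\end{proposition}

\begin{proof}
The summands in Lemma \ref{split} on which $T$ vanishes give the factor $\C^k$. Since $R$ and hence $\gh$ split, the algebraic facts of \S2 hold on each remaining summand separately. So we may assume that $V$ is irreducible, $V_0\neq0$ and $T\neq0$. Then $\dim V\geq2$, so $\gh\neq0$. The center of $\gh$ acts by scalars and kills $V_0$, so $\gh$ is semisimple.

Let $X\in V_\alpha$ be a unit vector, where $\alpha$ is neither zero nor a root. By (b) and \eqref{key}, $T(X,\cdot)$ vanishes on $V_0\oplus\bar V_0$. As $\tau_X$ belongs to this space and $T$ is a $3$-form, we get
\begin{equation}\label{null}
\tau_X=0,\qquad Q(\alpha)=0 .
\end{equation}

\emph{Step 1: $\gh$ is simple.} The module $V$ is a tensor product of non-trivial irreducible modules of the simple ideals, each having the weight $0$. Suppose there are at least two ideals. By (d) we find roots $\sigma_1,\sigma_2$ of different ideals and unit vectors $X\in V_{\sigma_1+\sigma_2}$, $Y\in V_{\sigma_1-\sigma_2}$. By \eqref{null} we have $\tau_X=0$ and $Q(\sigma_1)+Q(\sigma_2)=0$, so $B(X,Y)=2Q(\sigma_1)\neq0$. The elements $\pm2\sigma_1$ and $\pm2\sigma_2$ are not roots, and by \eqref{null} they are not weights either. Hence every term of \eqref{II} other than $B(X,Y)$ vanishes, a contradiction.

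Now $Q$ is definite, so by \eqref{null} every non-zero weight is a root. Therefore either $V$ is the adjoint module, or there are two root lengths and the non-zero weights of $V$ are the short roots, each with multiplicity one.

\emph{Step 2: the second alternative does not occur.} Suppose it does, and choose a unit vector $X_\alpha\in V_\alpha$ for each short root $\alpha$. Put $\tau_\alpha=\tau_{X_\alpha}$ and $q=Q(\alpha)\neq0$. By \eqref{H} we have $|\tau_\alpha|^2=s:=-q/\lambda>0$. Since $2\alpha$ is neither a root nor a weight, \eqref{I} for $X_\alpha,X_{-\alpha}$ gives $\la\tau_\alpha,\tau_{-\alpha}\ra=-s$. Thus $\tau_{-\alpha}=-\tau_\alpha$.

In a subsystem of type $B_2$ or $G_2$ choose short roots $\alpha,\beta$ such that $\alpha+\beta$ is a long root. Then $\alpha-\beta$ is a root, and $k:=Q(\alpha,\beta)$ equals $0$ or $q/2$. Each of the two planes spanned by $X_\alpha$ and $X_{\pm\beta}$ is a standard module for the subalgebra $\mathfrak{su}(2)$ of the root $\alpha\mp\beta$. As ${\rm SU}(2)$ is transitive on its unit sphere, $R(X,\bar X,X,\bar X)=q|X|^4$ on that plane. Polarizing, we get $B+B'=q$ for both pairs, and \eqref{I} becomes
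\[
|T(X_\alpha,\bar X_{\pm\beta})|^2+\la\tau_\alpha,\tau_{\pm\beta}\ra=s .
\]
The long root $\alpha+\beta$ is not a weight, so $T(X_\alpha,\bar X_{-\beta})=T(X_\alpha,X_\beta)=0$. Hence $\la\tau_\alpha,\tau_{-\beta}\ra=s$ and $\la\tau_\alpha,\tau_\beta\ra=-s$. Applying \eqref{II} to the two pairs, we find
\[
q+2k=|T(X_\alpha,X_{-\beta})|^2+s>0,\qquad q-2k=-|T(X_\alpha,\bar X_\beta)|^2-s<0 .
\]
These inequalities are incompatible with $k\in\{0,q/2\}$.

\emph{Step 3: the adjoint module.} We can now identify $\gm$ unitarily with $\gk\otimes\C$, where $\gk=\gh$. The adjoint module occurs exactly once in $\Lambda^2\gk^\C$. Indeed, by \cite{Ko} the Casimir operator acts on the kernel of the bracket with twice its eigenvalue on $\gk^\C$.

For $a,b,d\in\{1,i\}$, the invariant trilinear form $T(x\otimes a,y\otimes b,z\otimes d)$ on $\gk$ is skew in two of its arguments, because two of $a,b,d$ coincide. It is therefore a multiple of $\la[x,y],z\ra$. As $T$ is a $3$-form, the coefficient is symmetric in $a,b,d$. So $T$ is given by \eqref{model} for some $(\mu,\nu)\neq(0,0)$.

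By \eqref{r} we have $R(u,v)=-\kappa'\ad[u,v]_0$ for some $\kappa'\in\R$. The cyclic sum of $(\ad[u,v]_0)w$ is not identically zero: for $u=x\otimes1$, $v=y\otimes1$, $w=z\otimes i$ it equals $[[x,y],z]\otimes i$. Hence \eqref{bianchi} determines $\kappa'$ from $T$, and $\kappa'=\kappa$. Finally \eqref{Hmodel} gives $|\nu|^2=(1-2\lambda)|\mu|^2$, and in particular $\mu\neq0$. The claim follows from Lemma \ref{par}.
\end{proof}

\section{The case of vanishing Bismut holomorphic sectional curvature}

It remains to consider $c=\lambda=0$. We still do not assume that $J$ is integrable.

\begin{proposition}\label{spheres}
If $H_0=0$, then $M$ is locally a spherical product.
\end{proposition}

\begin{proof}
Here \eqref{I} reads $B'=-B$, and $Q(\alpha)=0$ for every weight $\alpha$ of $\gm^\C$. Let $\gv\subseteq\gm$ be the $J$-invariant subspace annihilated by $\gh$. We write
\[
V=\gv^{1,0}\oplus U_1\oplus\cdots\oplus U_r,
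\]
an orthogonal sum in which the $U_j$ are non-trivial irreducible modules. No weight is a root, since $Q$ is non-zero on roots. So by (d) the zero weight space of $\gm$ is $\gv$.

By \eqref{r} we have $R(X,\bar Y)=0$ for $X\in U_j$ and $Y\in U_j^\perp$. For such vectors also $B(X,Y)=-B'(X,Y)=0$, so $R(X,\bar X)$ acts trivially on $U_j^\perp$. Hence $\gh=\bigoplus\gh_j$, where $\gh_j$ acts faithfully and irreducibly on $U_j$ and trivially on $U_j^\perp$.

We claim that $\gh_j$ is not semisimple. Let $\sigma$ be a root of $\gh_j$. Choose a unit vector $X\in U_j$ whose weight $\alpha$ is moved by the reflection in $\sigma$, and let $w\in\exp\gh$ represent this reflection. Then $Y=wX$ has a weight $\beta$ such that $\alpha-\beta$ is a non-zero multiple of $\sigma$. Moreover $\tau_Y=w\tau_X=\tau_X$, because $\tau_X\in\gv$. We have
\[
-Q(\alpha+\beta)=-2Q(\alpha,\beta)=Q(\alpha-\beta)\neq0,
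\]
so $T(X,Y)=T(X,\bar Y)=0$. Thus \eqref{II} gives $Q(\alpha-\beta)=|\tau_X|^2$, and $Q(\sigma)>0$. It follows that $Q$ is positive definite on the span of the roots. If $\gh_j$ were semisimple, the weights of $U_j$ would be non-zero elements of this span, although $Q$ vanishes on them. This proves the claim.

By Schur's lemma, $\gh_j$ then contains the operator which is $i$ on $U_j$ and $0$ on $U_j^\perp$. So each non-zero component of $T$ has as many arguments in $U_j$ as in $\bar U_j$. Applying Schur's lemma once more, we get
\[
T=T_\gv+\sum_j\xi_j^\flat\wedge\omega_j,\qquad T_\gv\in\Lambda^3\gv^*,\quad \xi_j\in\gv,
\]
where $\omega_j$ is the fundamental form of $U_j$. Each $\xi_j$ is non-zero, since otherwise $R$ would vanish on $U_j\oplus\bar U_j$ by the formulas in Lemma \ref{par}.

For unit vectors $X\in U_j$ and $Y\in U_k$ with $j\neq k$, we have $\tau_X=\xi_j$ and $\tau_Y=\xi_k$, and \eqref{II} gives $\la\xi_j,\xi_k\ra=0$. Next we evaluate \eqref{bianchi} on $(x,Jx,z,z')$, where $x$ is a real unit vector in $U_j\oplus\bar U_j$ and $z,z'\in\gv$. The left-hand side is zero, and the right-hand side reduces to $T_\gv(\xi_j,z,z')$. Hence $T_\gv$ is a $3$-form on the orthogonal complement $\gl$ of the $\xi_j$ in $\gv$.

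On $\gl$, the identity \eqref{bianchi} is the Jacobi identity for $[z,z']:=-T(z,z')$, and the inner product is invariant for this bracket. So $T$ is the torsion \eqref{Tprod} of a spherical product with $m_j=\dim U_j$, $\rho_j=2/|\xi_j|$ and the given $J|_\gv$. We conclude by Lemma \ref{par}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
The constancy of $c$ and the global statement follow from Lemma \ref{par}. If $T=0$, then $M$ is K\"ahler and we are in case (i). Otherwise we apply Propositions \ref{nonzero}, \ref{flat} and \ref{spheres}. The converse was proved in \S3.
\end{proof}

\section{A question on Hermitian space forms}

We first specialize the classification to the integrable case.

\begin{proof}[{\bf Proof of Theorems \ref{ThmLC} and \ref{ThmB}}]
Let $M$ be a non-K\"ahler BTP manifold with pointwise constant $H_\lambda$. Case (ii) of Theorem \ref{Main} is not integrable. In case (iii), integrability forces $\nu_j=0$, hence $\lambda=\frac12$. Case (iv) requires $\lambda=0$. So the value $\lambda=\frac14$ cannot occur, which is Theorem \ref{ThmLC}. For $\lambda=0$ we obtain exactly the integrable spherical products, which is Theorem \ref{ThmB}.
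\end{proof}

\begin{remark}
The same proof applies to the whole plane of canonical connections $D^{a,b}$ considered by Chen and Nie \cite{CN}. Suppose that $D^{a,b}$ has pointwise constant holomorphic sectional curvature on a non-K\"ahler {\rm BTP} manifold. Then the constant is zero, and by \eqref{lambda} there are two possibilities. Either $(a+\frac12)^2+(b+\frac12)^2=\frac12$ and the manifold is locally a spherical product, or $D^{a,b}$ is the Chern connection and the manifold is locally a complex reductive group with a canonical Chern flat metric of \cite{PZ}. The latter case recovers the results of \cite{CZb}, \cite{W} and \cite{WZ} on the Chern connection.
\end{remark}

\begin{example}
Every spherical product has compact quotients, since $L$ is the product of a compact group and a vector group. If $L$ is trivial and $r=2$, we get the Calabi--Eckmann manifold $S^{2m_1+1}\times S^{2m_2+1}$ with a product of round metrics. When $m_1\geq2$, formula \eqref{II} gives $B'-B=|\xi_1|^2\neq0$ for orthonormal vectors in the first contact distribution. So in each dimension $n\geq4$ there are compact simply-connected Hermitian manifolds which have vanishing Bismut holomorphic sectional curvature and are not Bismut flat.
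\end{example}

The BTP hypothesis cannot be dropped from Theorem \ref{ThmLC}, because flat tori carry non-K\"ahler orthogonal complex structures (see \cite{KYZ}). For the Bismut connection, Theorem \ref{ThmB} would give a complete answer to Zheng's question if the following, which we leave open, had a positive answer.

\begin{question}
Is every compact Hermitian manifold with vanishing Bismut holomorphic sectional curvature {\rm BTP}?
\end{question}

\end{document}
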